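\documentclass[a4paper,twoside]{article}
\usepackage{a4,amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\finelim}{fine\,lim}
\DeclareMathOperator*{\fineliminf}{fine\,lim\,inf}
\DeclareMathOperator*{\finelimsup}{fine\,lim\,sup}
\newcommand{\cp}{\capp_p}
\newcommand{\Cp}{C_p}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Nf}{N^{1,p}_{\textup{fine-loc}}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\setm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdyp}{\partial_p}
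\renewcommand{\phi}{\varphi}

\begin{document}

\title{Fine continuity of $p$-superminimizers and the Dirichlet problem
on finely open sets in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}.
We prove that every fine $p$-superminimizer which is bounded from below on a
finely open set has a finely continuous representative, $1<p<\infty$.
Hence the Dirichlet problem with Sobolev boundary data has a finely continuous
solution as soon as the data are locally bounded from one side. For general
Sobolev data this is false. We also determine exactly which bounded functions on the
fine boundary are boundary values of bounded finely $p$-harmonic functions, prove the
strong minimum principle, and show that sets of zero capacity do not disconnect
fine domains. The setting is a complete metric space with a doubling measure and a
$p$-Poincar\'e inequality, but the continuity results are new already for the
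$p$-Laplacian in $\R^n$.}

\medskip
\noindent{\small Mathematics Subject Classification (2020):
Primary: 31E05; Secondary: 30L99, 31C40, 35J92.}

\section{Introduction}

In linear potential theory, finely superharmonic functions on finely open sets
are finely continuous, see Fuglede~\cite[Theorem~9.10]{Fug}. A nonlinear theory
on such sets was started by Kilpel\"ainen--Mal\'y~\cite{KiMa92} in $\R^n$ and carried
over to metric spaces by Bj\"orn--Bj\"orn--Latvala~\cite{BBL}. Its basic objects,
the fine (super)minimizers of the $p$-energy, are finely continuous outside a set of
zero capacity, simply because they are Sobolev functions. Whether the exceptional
set can be removed has remained open, even for bounded fine minimizers in $\R^n$,
see \cite[Open problems~9.1]{BBL}, \cite{BBLconv} and \cite{BBLPerron}.

Several partial results are known. For $p=n$ in unweighted $\R^n$,
Latvala~\cite[Lemma~7.15 and Corollary~7.12]{LatPhD} obtained fine continuity of bounded
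fine minimizers and approximate continuity of finely superharmonic functions.
For general $p$, the main theorem of~\cite{BBL}, which extends
\cite[Theorem~5.3]{KiMa92}, provides a finely continuous solution of the Dirichlet
problem when the Sobolev boundary data are continuous in the metric topology.
In~\cite[Theorem~1.2]{BBLPerron} the same conclusion was reached for Perron
solutions with uniformly continuous data.

We show that no continuity of the data is needed. Let $1<p<\infty$ and let $X$ be a
complete metric space with a doubling measure and a $p$-Poincar\'e inequality.
For a function $u$ on a finely open set $U$, and $x$ in $U$ or in its fine
boundary $\bdyp U$, put
\[
 u_*(x)=\fineliminf_{U\ni y\to x}u(y)\quad\text{and}\quad
 u^*(x)=\finelimsup_{U\ni y\to x}u(y).
\]
Limits and continuity are understood with values in $[-\infty,\infty]$.

\begin{thm}\label{thm-main}
Let $u$ be a fine superminimizer in a finely open set $U\subset X$.
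If $z\in U$ and $u_*(z)>-\infty$, then $u_*(z)=u^*(z)$.
In particular, if $u$ is bounded from below, then $u_*$ is finely continuous in $U$
and $u_*=u$ q.e.
\end{thm}

Thus a fine minimizer has a fine limit at $z$ unless both $u_*(z)=-\infty$ and
$u^*(z)=\infty$. For the Dirichlet problem we get the following result.

\begin{thm}\label{thm-Sob}
Let $U$ be a bounded finely open set with $\Cp(X\setm U)>0$ and let $f\in\Np(U)$.
Assume that every $z\in U$ is the centre of a ball $B$ such that, for some $c\in\R$,
\[
 f_*\ge c\ \text{ q.e.\ in }B\cap\bdyp U\qquad\text{or}\qquad
 f^*\le c\ \text{ q.e.\ in }B\cap\bdyp U.
\]
Then the Dirichlet problem in $U$ with boundary data $f$ has a finely continuous
solution.
\end{thm}

The condition at $z$ holds if $f$ is bounded from one side in $B\cap U$, or if
$f\in\Np(X)$ is bounded from one side in $B\cap\bdyp U$. A continuous function with
values in $[-\infty,\infty]$ is locally bounded from one side, so both cases of
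\cite[Theorem~1.1]{BBL} are included. The condition cannot be omitted. In $\R^n$,
for each $1<p\le n$, Theorem~\ref{thm-ex} gives Sobolev data for which the solution
has no fine limit at some point of $U$.

For bounded data we can also dispense with the Sobolev assumption and give a necessary
and sufficient condition for solvability. Following~\cite{BBLconv}, we call finely
continuous fine minimizers \emph{finely $p$-harmonic}.

\begin{thm}\label{thm-Dir}
Let $U$ be a bounded finely open set with $\Cp(X\setm U)>0$ and let
$f:\bdyp U\to\R$ be bounded. There is a bounded finely $p$-harmonic function $h$
in $U$ such that
\begin{equation}\label{eq-bv}
 \finelim_{U\ni y\to x}h(y)=f(x)
\end{equation}
for q.e.\ $x\in\bdyp U$, if and only if $f$ is finely continuous at q.e.\ point of
$\bdyp U$. In that case $h$ is unique, and \eqref{eq-bv} holds at every
$x\in\bdyp U$ at which $f$ is finely continuous and $X\setm U$ is not thin.
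\end{thm}

The resolutivity results in \cite[Theorem~1.2]{BBLPerron} concern Sobolev data
and uniformly continuous data. Our last application is to \emph{fine domains},
i.e.\ finely connected finely open sets.

\begin{thm}\label{thm-conn}
Let $U\subset X$ be a fine domain.
\begin{enumerate}
\item[\textup{(a)}] If $\Cp(E)=0$, then $U\setm E$ is a fine domain.
\item[\textup{(b)}] If $u\ge0$ is a fine superminimizer in $U$, then either $u_*>0$
everywhere in $U$ or $u_*\equiv0$.
\end{enumerate}
\end{thm}

In unweighted $\R^n$, part~(a) is a theorem of Latvala~\cite{Lat00}. Its validity in
weighted $\R^n$ and in metric spaces was asked for in
Bj\"orn--Bj\"orn~\cite{BBfusco}.

These results address all four questions in \cite[Open problems~9.1]{BBL}.
Theorems~\ref{thm-main} and~\ref{thm-conn}\,(a) answer the second and the fourth
affirmatively, and Theorem~\ref{thm-ex} answers the third negatively. The first asks
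if finely superharmonic functions are finely continuous. No definition of these
functions is fixed in~\cite{BBL}, and we answer it affirmatively for the
definition through truncations, see Corollary~\ref{cor-superh}.

Let us describe the proof of Theorem~\ref{thm-main}. On open sets, fine continuity
follows from the weak Harnack inequality, because the increments of
$\inf_{B(z,r)}u$ over successive scales telescope, see J.~Bj\"orn~\cite{JB} and
Korte~\cite{Korte}. When $X\setm U$ accumulates at $z$, these infima say little about
the behaviour of $u$ at $z$. We replace them by the penalized infimum
\[
 \Phi(r)=\max_k\biggl\{k-K\biggl(\fint_{B(z,r)}(k-u)_+^\beta\,d\mu\biggr)^{1/\beta}\biggr\},
\]
with $K$ large and $\beta$ slightly larger than $p-1$. We show that $\Phi$
increases from one scale to the next, up to a term in the Wiener sum of $X\setm U$,
and that its increments control the oscillation of $u$. The test functions in
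Lemma~\ref{lem-energy}, and the lowering of levels in Step~1 of the proof of
Proposition~\ref{prop-key}, are adapted from the potential estimates of
Kilpel\"ainen--Mal\'y~\cite{KiMa94} and Mal\'y~\cite{Maly}. Lemma~\ref{lem-log} is a
version of Moser's logarithmic estimate. (Functionals of the same form as $\Phi$ are
used as risk measures in optimization, see~\cite{Krok}.)

The paper is organized as follows. Sections~\ref{sect-prelim} and~\ref{sect-fine}
contain the background. In Section~\ref{sect-est} we derive estimates on a single
ball, and in Section~\ref{sect-cont} we iterate them to obtain
Theorems~\ref{thm-main} and~\ref{thm-Sob}. Theorems~\ref{thm-conn} and~\ref{thm-Dir}
are proved in Sections~\ref{sect-conn} and~\ref{sect-Dir}, respectively. The
counterexamples are in Section~\ref{sect-ex}.

\section{Notation and preliminaries}\label{sect-prelim}

\emph{In the whole paper, $1<p<\infty$ and $X$ is a complete metric space with at
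least two points. It carries a complete doubling Borel measure $\mu$, positive and
finite on balls, and supports a $p$-Poincar\'e inequality.}

\medskip

We use the terminology of~\cite{BBbook} and~\cite{BBL}. For a measurable set $V$, the
Newtonian space $\Np(V)$ consists of the everywhere defined functions $v\in L^p(V)$
having a $p$-weak upper gradient in $L^p(V)$. The minimal one is denoted by $g_v$.
The functions in $\Np(X)$ vanishing outside $V$ form $\Np_0(V)$. The Poincar\'e
inequality says that for some $\lambda\ge1$, all $v\in\Np(X)$ and all balls $B=B(x,r)$,
\begin{equation}\label{eq-PI}
 \fint_B|v-v_B|\,d\mu\le Cr\biggl(\fint_{B(x,\lambda r)}g_v^p\,d\mu\biggr)^{1/p},
 \quad\text{where } v_B=\fint_Bv\,d\mu .
\end{equation}
Unless otherwise stated, $C$ denotes positive constants depending only on $p$ and~$X$.

The Sobolev capacity $\Cp(A)$ is the infimum of $\int_X(|v|^p+g_v^p)\,d\mu$ over
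$v\in\Np(X)$ with $v\ge1$ on $A$, and ``q.e.'' means outside a set of zero Sobolev
capacity. The variational capacity $\cp(A,B)$ is the infimum of $\int_Xg_v^p\,d\mu$
over $v\in\Np_0(B)$ with $v\ge1$ on $A$.

Curves $\gamma$ are parameterized by arc length, and we write $v'$ for
$(v\circ\gamma)'$. A relation holds \emph{along curves} in $V$ if, for $p$-almost every
curve in $V$, it holds for a.e.\ value of the parameter. We need the following
standard facts, all found in~\cite[Chapters~1, 2, 3, 5 and~6]{BBbook}.

\begin{enumerate}
\item[(N1)] Each $v\in\Np(V)$ is absolutely continuous on $p$-almost every curve in
$V$, and a nonnegative $g\in L^p(V)$ is a $p$-weak upper gradient of $v$ if and only if
$|v'|\le g$ along curves. This gives the Leibniz and chain rules. Moreover, $g_v=g_w$
a.e.\ on $\{v=w\}$.
\item[(N2)] If $\eta\in\Np_0(V)$ and $v\in\Np(V)$ are bounded, then $\eta v$,
extended by zero, belongs to $\Np_0(V)$, see \cite[Lemma~2.37]{BBbook}.
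\item[(N3)] Closed bounded subsets of $X$ are compact. A set of zero capacity is
avoided by $p$-almost every curve, and lies in open sets of arbitrarily small
capacity. Both capacities are countably subadditive, and continuous along increasing
sequences of sets.
\item[(N4)] There is $q>p$ such that if $0<r<R_0:=\frac18\diam X$ and
$v\in\Np_0(B(x,2r))$, then
\begin{equation}\label{eq-Sob}
 \biggl(\fint_{B(x,2r)}|v|^q\,d\mu\biggr)^{1/q}
 \le Cr\biggl(\fint_{B(x,2r)}g_v^p\,d\mu\biggr)^{1/p}.
\end{equation}
If $U$ is bounded and $\Cp(X\setm U)>0$, then
$\|v\|_{L^p(X)}\le C_U\|g_v\|_{L^p(X)}$ for all $v\in\Np_0(U)$.
\end{enumerate}

\section{Fine topology and fine superminimizers}\label{sect-fine}

When a point $z$ has been fixed, we write, for $0<r<R_0$ and $A\subset X$,
\[
 B_r=B(z,r),\quad m(r)=\frac{\mu(B_r)}{r^p},\quad
 \kappa(A,r)=\biggl(\frac{\cp(A\cap B_r,B_{2r})}{m(r)}\biggr)^{1/(p-1)},
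\]
and $|A|_r=\mu(A\cap B_r)/\mu(B_r)$ if $A$ is measurable. We also fix
\[
 \sigma=2\lambda,\quad \tau=\frac{q(p-1)}p\quad\text{and}\quad \beta\in(p-1,\tau).
\]
By \eqref{eq-Sob}, $\cp(B_r,B_{2r})$ is comparable to $m(r)$, and
\begin{equation}\label{eq-meas-cap}
 |A|_r\le C\kappa(A,r)^\tau .
\end{equation}
The following definition is therefore equivalent to the usual one.

\begin{deff}
A set $A$ is \emph{thin} at $z$ if $\int_0^R\kappa(A,r)\,dr/r<\infty$ for some
$R\in(0,R_0)$. A set is \emph{finely open} if its complement is thin at all points of
the set.
\end{deff}

Multiplying test functions by a Lipschitz cutoff and using \eqref{eq-Sob}, we see that
$\kappa(A,s)\le C\kappa(A,r)$ when $r/\sigma\le s\le r$. Hence, for any $R\in(0,R_0)$,
\begin{equation}\label{eq-thin}
 A\text{ is thin at }z\quad\Longleftrightarrow\quad
 \sum_{j=0}^\infty\kappa(A,\sigma^{-j}R)<\infty .
\end{equation}
If $A$ is measurable and thin at $z$, then $|A|_r\to0$ as $r\to0$, by
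\eqref{eq-meas-cap}. Fine limits are taken over punctured fine neighbourhoods. There are
no finely isolated points, and a finely open set remains so when a set of zero
capacity is removed. Thus fine limits are unaffected by changes on such sets.
It is immediate from the definitions that $u_*$ is finely lower semicontinuous and
$u^*$ is finely upper semicontinuous. Since $u_*\le u^*$, the function $u_*$ is finely
continuous at every point where $u_*=u^*$.

A set $U$ is \emph{quasiopen} if there are open sets $G$ of arbitrarily small capacity
for which $U\cup G$ is open. We write $V\Subset_p U$ if $\overline V$ is a compact
subset of $U$ and some $\eta\in\Np_0(U)$ equals $1$ on $V$. The space $\Nf(U)$ consists
of the functions which lie in $\Np(V)$ for each quasiopen $V\Subset_p U$.

\begin{deff}
Let $U$ be quasiopen. We say that $u\in\Nf(U)$ is a \emph{fine superminimizer} in $U$ if
\begin{equation}\label{eq-supermin}
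 \int_Vg_u^p\,d\mu\le\int_Vg_{u+\phi}^p\,d\mu
\end{equation}
whenever $V\Subset_p U$ is quasiopen and $0\le\phi\in\Np_0(V)$. It is a \emph{fine
subminimizer} if $-u$ is a fine superminimizer, and a \emph{fine minimizer} if it
is both.
\end{deff}

This agrees with the definition in~\cite{BBL}, by Remark~4.2 and Lemma~5.4 there. The
following known results will be used.

\begin{enumerate}
\item[(F1)] A set $A\ni z$ is a fine neighbourhood of $z$ if and only if $X\setm A$ is
thin at $z$ \cite[Lemma~3.2]{BBL}.
\item[(F2)] Finely open sets, and sets $\{v>0\}$ with $v\in\Np(X)$, are quasiopen.
If $U$ is quasiopen, then it is measurable, $\gamma^{-1}(U)$ is relatively open for
$p$-almost every curve $\gamma$, functions in $\Nf(U)$ are finely continuous q.e., and
minimal $p$-weak upper gradients with respect to $U$ and $X$ agree a.e.\ in $U$
\cite[Sections~3 and~4]{BBL}.
\item[(F3)] If $U$ is finely open, then each $z\in U$ has a base of finely open
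neighbourhoods $V\Subset_p U$. Any union of finely open sets is covered, up to a set of
zero capacity, by countably many of them \cite[Lemma~3.3 and Theorem~3.4]{BBLSob}.
\item[(F4)] If $u\in\Np(V)$ is a fine superminimizer in $V$, then \eqref{eq-supermin}
holds for all $0\le\phi\in\Np_0(V)$. The minimum of two fine superminimizers is a fine
superminimizer. If $U_1\subset U_2$ are finely open, $u\in\Nf(U_2)$, $u\le c$ in $U_1$,
$u=c$ in $U_2\setm U_1$, and $u$ is a fine superminimizer in $U_1$, then it is one in
$U_2$ \cite[Lemmas~5.5 and~5.7, Corollary~5.8]{BBL}.
\item[(F5)] Let $U$ be bounded and quasiopen, $\Cp(X\setm U)>0$ and $f\in\Np(U)$.
Among all $h$ with $h-f\in\Np_0(U)$ there is one minimizing $\int_Ug_h^p\,d\mu$. It is
unique q.e.\ and is a fine minimizer \cite[Theorem~6.2]{BBL}. We call it the
\emph{solution of the Dirichlet problem} with boundary data $f$.
\item[(F6)] The limit of a uniformly bounded monotone sequence of fine minimizers is
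a fine minimizer \cite[Corollary~1.2]{BBLconv}.
\end{enumerate}

The next lemma serves as a substitute for the Euler--Lagrange equation.

\begin{lem}\label{lem-var}
Let $u\in\Np(V)$ be a fine superminimizer in a quasiopen set $V$, and let
$0\le\phi\in\Np_0(V)$. Assume that $|\phi'+au'|\le b$ along curves in $V$, where $a$ is
bounded and measurable and $0\le b\in L^p(V)$. Then
\[
 \int_Vag_u^p\,d\mu\le\int_Vbg_u^{p-1}\,d\mu .
\]
\end{lem}

\begin{proof}
Since $(u+t\phi)'=(1-ta)u'+t(\phi'+au')$, (N1) shows that
$g_{u+t\phi}\le(1-ta)g_u+tb$ a.e.\ for small $t>0$. By (F4),
\[
 \int_V\frac{(g_u+t(b-ag_u))^p-g_u^p}{t}\,d\mu\ge0 .
\]
Now let $t\to0$ and use dominated convergence.
\end{proof}

\section{Estimates on a single ball}\label{sect-est}

\emph{In this section $V$ is finely open, $z\in V$, and $u\in\Np(V)$ is a fine
superminimizer in $V$ with $0\le u\le1$. We extend $u$ and $g_u$ by zero to $X\setm V$,
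and let $0<r<R_0$.}

\medskip

Write
\[
 e(r)=\kappa(X\setm V,r)\quad\text{and}\quad
 \|v\|_r=\biggl(\fint_{B_r}|v|^\beta\,d\mu\biggr)^{1/\beta}.
\]
It may happen that $\beta<1$, so we only use the triangle inequality for
$\|\cdot\|_r$ with a multiplicative constant. By doubling,
$\|v\|_{r/\sigma}\le C\|v\|_r$. Note that $\min\{u,k\}$ satisfies the same assumptions
as $u$ when $0\le k\le1$.

Given $\eps>e(r)$, choose $\psi\in\Np_0(B_{2r})$ with $0\le\psi\le1$, $\psi=1$ on
$B_r\setm V$ and
\begin{equation}\label{eq-psi}
 \int_Xg_\psi^p\,d\mu\le\eps^{p-1}m(r),\quad\text{and hence}\quad
 \fint_{B_{2r}}\psi^p\,d\mu\le C\eps^{p-1}.
\end{equation}
Let $\zeta$ be a $2/r$-Lipschitz function with $0\le\zeta\le1$, $\zeta=1$ in $B_{r/2}$
and $\zeta=0$ outside $B_r$. Then
\begin{equation}\label{eq-eta}
 \eta:=\zeta(1-\psi)\in\Np_0(V\cap B_r)\quad\text{and}\quad
 g_\eta\le g_\psi+\frac2r\chi_{B_r}\ \text{ a.e.}
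\end{equation}

\begin{lem}\label{lem-energy}
Let $\eps$ and $\eta$ be as above, $0\le k\le1$ and $D=\|u-k\|_r+\eps$. Then
\[
 \int_{\{|u-k|<t\}}\eta^pg_u^p\,d\mu\le CtD^{p-1}m(r)\quad\text{for all }t>0.
\]
\end{lem}

\begin{proof}
Put $I=\int_V\eta^{p-1}g_u^{p-1}g_\eta\,d\mu<\infty$, and let $\omega\ge0$ be bounded
and piecewise continuous on $[0,1]$. By (N2), $\phi=\eta^p\int_u^1\omega(s)\,ds$ belongs
to $\Np_0(V)$. Lemma~\ref{lem-var} applies with $a=\omega(u)\eta^p$ and
$b=p\eta^{p-1}g_\eta\int_0^1\omega\,ds$, and gives
\begin{equation}\label{eq-omega}
 \int_V\omega(u)\eta^pg_u^p\,d\mu\le pI\int_0^1\omega\,ds .
\end{equation}
We first take $\omega\equiv1$ and then
\[
 \omega(s)=\omega_0(s):=\frac1D\biggl(1+\frac{|s-k|}D\biggr)^{-\beta/(p-1)},
\]
whose integral is at most $C$ since $\beta>p-1$. This yields
\[
 \int_V\eta^pg_u^p\,d\mu\le pI\quad\text{and}\quad
 \int_V\omega_0(u)\eta^pg_u^p\,d\mu\le CI .
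\]
Moreover,
\[
 \fint_{B_r}\omega_0(u)^{1-p}\,d\mu
 =D^{p-1}\fint_{B_r}\biggl(1+\frac{|u-k|}D\biggr)^\beta d\mu\le CD^{p-1}.
\]
By \eqref{eq-eta}, H\"older's inequality and \eqref{eq-psi},
\begin{align*}
 I&\le\int_V(\eta g_u)^{p-1}g_\psi\,d\mu+\frac2r\int_{B_r}(\eta g_u)^{p-1}\,d\mu\\
 &\le CI^{1-1/p}\biggl[\biggl(\int_Xg_\psi^p\,d\mu\biggr)^{1/p}
   +\biggl(\frac1{r^p}\int_{B_r}\omega_0(u)^{1-p}\,d\mu\biggr)^{1/p}\biggr]\\
 &\le CI^{1-1/p}(D^{p-1}m(r))^{1/p}.
\end{align*}
Thus $I\le CD^{p-1}m(r)$, and \eqref{eq-omega} with $\omega=\chi_{(k-t,k+t)}$ completes
the proof.
\end{proof}

\begin{lem}\label{lem-cap}
Let $0\le k\le1$, let $v=|u-k|$ or $v=(k-u)_+$, and put $D=\|v\|_r+e(r)$. Then for
all $t,L>0$,
\begin{align}
 \kappa(\{v>t\},r/2)&\le CD/t,\label{eq-cap}\\
 \|(v-LD)_+\|_{r/\sigma}&\le C_1L^{1-\tau/\beta}D,\label{eq-tail}
\end{align}
where $C_1$ depends only on $p$ and $X$.
\end{lem}

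\begin{proof}
As $(k-u)_+=|\min\{u,k\}-k|$, it is enough to consider $v=|u-k|$. In \eqref{eq-cap} we
may assume that $t<1$, since $v\le1$. Let $\eps>e(r)$, let $\psi$, $\zeta$ and $\eta$ be
as above, and put $v_t=\min\{v/t,1\}$. The function $\phi=\eta v_t+\zeta\psi$ belongs to
$\Np_0(B_r)$, equals $1$ on $\{v>t\}\cap B_{r/2}$, and satisfies
\[
 g_\phi\le\frac1t\eta g_u\chi_{\{v<t\}}+2g_\psi+\frac2r(v_t+\psi)\chi_{B_r}
 \quad\text{a.e.}
\]
Since $v_t^p\le(v/t)^{p-1}$ and $p-1<\beta$, we have
$\fint_{B_r}v_t^p\,d\mu\le(\|v\|_r/t)^{p-1}$. Together with Lemma~\ref{lem-energy},
\eqref{eq-psi} and $t<1$, this shows that
\[
 \int_Xg_\phi^p\,d\mu\le C\biggl(\frac{\|v\|_r+\eps}t\biggr)^{p-1}m(r).
\]
Letting $\eps\to e(r)$ proves \eqref{eq-cap}.

Inequality \eqref{eq-tail} is trivial if $D=0$. Otherwise, \eqref{eq-meas-cap} and
\eqref{eq-cap} give
\begin{align*}
 \|(v-LD)_+\|_{r/\sigma}^\beta
 &\le C\int_0^\infty s^{\beta-1}|\{v>LD+s\}|_{r/2}\,ds\\
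 &\le C\int_0^\infty s^{\beta-1}\biggl(\frac D{LD+s}\biggr)^\tau ds
 =CL^{\beta-\tau}D^\beta,
\end{align*}
where the last integral converges because $0<\beta<\tau$.
\end{proof}

\begin{lem}\label{lem-log}
For each $\theta\in(0,1)$ there is a positive integer $N$, depending only on $\theta$,
$p$ and $X$, with the following property. If $0\le k\le1$ and
$t>\|(k-u)_+\|_r+e(r)$, then
\[
 |\{u<k+t\}|_{r/\sigma}\le\theta\quad\text{or}\quad|\{u>k+2^Nt\}|_{r/\sigma}\le\theta .
\]
\end{lem}

\begin{proof}
Put $k_i=k+2^it$ for $0\le i\le N$. We may assume that $k_N\le1$, as otherwise the second
set is empty. Then $t\le1/N$. Choose $\psi$ and $\eta$ with $\eps=t$. Since
$\|(k_i-u)_+\|_r+t\le C2^it$, Lemma~\ref{lem-energy}, applied to $\min\{u,k_i\}$ at the
level $k_i$, shows that
\[
 \int_{\{k_{i-1}<u<k_i\}}\eta^pg_u^p\,d\mu\le C(2^it)^pm(r),\quad 1\le i\le N .
\]
Let $T:\R\to[0,1]$ be the nondecreasing function with $T(k_i)=i/N$ which is affine on each
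$[k_{i-1},k_i]$. Its slope there is $1/(2^{i-1}tN)$, and summing over $i$ gives
\[
 \int_V\eta^pg_{T(u)}^p\,d\mu\le CN^{1-p}m(r).
\]
Let $w=\eta T(u)\in\Np_0(V)$. In $B_{r/2}$ we have $\eta=1-\psi$, so
$|T(u)-w|\le\psi$ and $g_w\le\eta g_{T(u)}+g_\psi$ a.e.\ there. With $B=B_{r/\sigma}$,
and recalling that $\lambda r/\sigma=r/2$, we get from \eqref{eq-PI} and
\eqref{eq-psi} that
\[
 \fint_B|T(u)-w_B|\,d\mu\le\fint_B|w-w_B|\,d\mu+\fint_B\psi\,d\mu
 \le C(N^{1-p}+t^{p-1})^{1/p}\le CN^{1/p-1}.
\]
If both alternatives fail, then the left-hand side is at least
$\theta|w_B|+\theta|1-w_B|\ge\theta$. This is impossible when $N$ is large.
\end{proof}

\section{Fine continuity of fine superminimizers}\label{sect-cont}

The following proposition is the core of the paper.

\begin{prop}\label{prop-key}
Let $V$, $z$ and $u$ be as in Section~\textup{\ref{sect-est}}. Then
$\ell=\finelim_{y\to z}u(y)$ exists. Moreover, if $0<R<R_0$, $r_j=\sigma^{-j}R$ and
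$W=\sum_{j=0}^\infty e(r_j)$, then
\begin{equation}\label{eq-quant}
 \sum_{j=0}^\infty\kappa(\{u>\ell+KW+t\},r_j/2)\le\frac{C(1+W)}t\quad\text{for all }t>0,
\end{equation}
where $K$ and $C$ depend only on $p$ and $X$.
\end{prop}

\begin{proof}
By \eqref{eq-thin}, $W<\infty$. Fix $L\ge1$ so that $C_1L^{1-\tau/\beta}\le\frac12$, put
$K=4L$ and define
\[
 \Phi_j=\max_{k\le1}\bigl(k-K\|(k-u)_+\|_{r_j}\bigr).
\]
The maximized expression is continuous in $k$ and equals $k$ for $k\le0$. Hence
$0\le\Phi_j\le1$, and the maximum is attained at some $k_j\in[0,1]$. Set
\[
 \delta_j=\|(k_j-u)_+\|_{r_j},\quad e_j=e(r_j)\quad\text{and}\quad
 \Delta_j=\Phi_{j+1}-\Phi_j+Ke_j ,
\]
so that $k_j=\Phi_j+K\delta_j$.

\medskip
\emph{Step}~1. \emph{The sequence $\Phi_j$ is almost increasing.}
Let $D=\delta_j+e_j$. By \eqref{eq-tail} with $v=(k_j-u)_+$, we have
$\|(k_j-LD-u)_+\|_{r_{j+1}}\le\frac12D$. Using the level $k_j-LD$ in the definition of
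$\Phi_{j+1}$, we get
\[
 \Phi_{j+1}\ge k_j-LD-\tfrac12KD=\Phi_j+L\delta_j-3Le_j .
\]
In other words,
\begin{equation}\label{eq-Delta}
 \Delta_j\ge L(\delta_j+e_j)\ge\delta_j+e_j .
\end{equation}
It follows from this and the definition of $\Delta_j$ that
\begin{equation}\label{eq-sum}
 |\Phi_{j+1}-\Phi_j|\le5\Delta_j\quad\text{and}\quad\sum_{j=0}^\infty\Delta_j\le1+KW .
\end{equation}
Thus $\ell:=\lim_{j\to\infty}\Phi_j$ exists. As $\Delta_j\ge0$, we also have
$\Phi_j\le\ell+KW$ for all $j$.

\medskip
\emph{Step}~2. \emph{For each sufficiently small $\theta>0$ there is $C_\theta$,
depending only on $\theta$, $p$ and $X$, such that}
\begin{equation}\label{eq-quantile}
 |A_j|_{r_{j+1}}\le\theta,\quad\text{where }A_j=\{u>\Phi_j+C_\theta\Delta_j\}.
\end{equation}
Let $N$ be given by Lemma~\ref{lem-log}. Suppose that $t>\Delta_j$ and
$|\{u>k_j+2^Nt\}|_{r_{j+1}}>\theta$. Then $k_j+t\le1$, and by \eqref{eq-Delta} and
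Lemma~\ref{lem-log}, $|\{u<k_j+t\}|_{r_{j+1}}\le\theta$. Since
\[
 (k_j+t-u)_+\le t\chi_{\{u<k_j+t\}}+(k_j-u)_+,
\]
there is a constant $C_2$, independent of $\theta$, such that
\[
 K\|(k_j+t-u)_+\|_{r_{j+1}}\le C_2(\theta^{1/\beta}t+\delta_j)\le\tfrac12t+C_2\Delta_j ,
\]
provided that $C_2\theta^{1/\beta}\le\frac12$. Using the level $k_j+t$ in the definition
of $\Phi_{j+1}$, and $k_j\ge\Phi_j$, we obtain
\[
 \Delta_j\ge\Phi_{j+1}-\Phi_j\ge\tfrac12t-C_2\Delta_j ,
\]
i.e.\ $t\le M\Delta_j$ with $M=2+2C_2$. Consequently,
$|\{u>k_j+2^Nt\}|_{r_{j+1}}\le\theta$ for every $t>M\Delta_j$, and hence also for
$t=M\Delta_j$. As $k_j\le\Phi_j+K\Delta_j$, \eqref{eq-quantile} holds with
$C_\theta=K+2^NM$.

\medskip
\emph{Step}~3. \emph{The oscillations $b_j=\|u-\Phi_j\|_{r_j}$ are summable.}
Let $v=|u-\Phi_j|$, $D=b_j+e_j$ and $\Lambda\ge1$. Considering separately $A_j$,
$\{u<\Phi_j\}$ and the remaining points, we see that
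\[
 v\le(v-\Lambda D)_++\Lambda D\chi_{A_j}+(k_j-u)_++C_\theta\Delta_j .
\]
Also $|u-\Phi_{j+1}|\le v+5\Delta_j$. Therefore \eqref{eq-tail}, \eqref{eq-quantile} and
\eqref{eq-Delta} yield
\[
 b_{j+1}\le C\bigl(\Lambda^{1-\tau/\beta}+\Lambda\theta^{1/\beta}\bigr)(b_j+e_j)
   +C(1+C_\theta)\Delta_j ,
\]
with $C$ independent of $\Lambda$ and $\theta$. We fix first $\Lambda$ large and then
$\theta$ small, so that the coefficient of $b_j+e_j$ is at most $\frac12$. Since
$e_j\le\Delta_j$, we get $b_{j+1}\le\frac12b_j+C\Delta_j$. As $b_0\le1$, it follows from
\eqref{eq-sum} that
\[
 \sum_{j=0}^\infty b_j\le C(1+W).
\]

\emph{Step}~4. \emph{Conclusion.} By \eqref{eq-cap} and Step~3, for all $t>0$,
\[
 \sum_{j=0}^\infty\kappa(\{|u-\Phi_j|>t\},r_j/2)
 \le\frac Ct\sum_{j=0}^\infty(b_j+e_j)\le\frac{C(1+W)}t .
\]
This implies \eqref{eq-quant}, because $\Phi_j\le\ell+KW$. For all large $j$, the set
$\{|u-\ell|>2t\}$ is contained in $\{|u-\Phi_j|>t\}$, and so it is thin at $z$ by
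\eqref{eq-thin}. By (F1), $|u-\ell|\le2t$ in a punctured fine neighbourhood of $z$.
As $t$ was arbitrary, $\ell$ is the fine limit of $u$ at $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By (F2), $u$ is finely continuous q.e. Hence $u=u_*$ q.e., and we may assume that
$\Cp(\{z\})=0$. Suppose that $-\infty<u_*(z)<u^*(z)$, and choose real numbers $a$ and $b$
with $a<u_*(z)<b<u^*(z)$. By (F3) there is a finely open $V\Subset_p U$ containing $z$
such that $u>a$ in $V\setm\{z\}$. Changing $u(z)$, we may assume that $u>a$ in $V$.
Proposition~\ref{prop-key} applies to
\[
 \frac{\min\{u,b\}-a}{b-a},
\]
which thus has a fine limit at $z$. But its fine upper limit is $1$ and its fine lower
limit is less than $1$. This contradiction proves the first assertion. The second
follows, since $u_*$ is finely continuous wherever $u_*=u^*$.
\end{proof}

On open sets, superharmonic functions are the regularized functions whose truncations
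are superminimizers, see \cite[Chapter~9]{BBbook}. The corresponding class on finely open
sets is covered by the next result.

\begin{cor}\label{cor-superh}
Let $U$ be finely open and let $u:U\to(-\infty,\infty]$ satisfy $u=u_*$. Assume that for
each $z\in U$ and $k\in\R$, the function $\min\{u,k\}$ is a fine superminimizer in some
finely open neighbourhood of $z$. Then $u$ is finely continuous in $U$.
\end{cor}

\begin{proof}
If $u_*(z)<k<u^*(z)$, then $\min\{u,k\}$ contradicts Theorem~\ref{thm-main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Sob}]
Let $h$ be a solution and $z\in U$. It suffices to show that $h$ has a fine limit at $z$.
Changing signs if necessary, we may assume that $f_*\ge c$ q.e.\ in $B\cap\bdyp U$.
Under this assumption, \cite[Lemma~7.3]{BBL} states that $h_*$ is finely continuous at
$z$ if $h_*(z)<c$. Since $h=h_*$ q.e., the fine limit exists in that case. If instead
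$h_*(z)\ge c$, then it exists by Theorem~\ref{thm-main}.
\end{proof}

\section{Fine connectedness and the minimum principle}\label{sect-conn}

\begin{proof}[Proof of Theorem~\ref{thm-conn}]
(a) Suppose that the finely open set $U\setm E$ is the union of two disjoint nonempty
finely open sets $V_1$ and $V_2$. By (N3) and (F2), $p$-almost every curve in $U$ avoids $E$
and lies entirely in $V_1$ or in $V_2$. Hence, as observed in~\cite{BBfusco}, zero is a
$p$-weak upper gradient of $u=\chi_{V_1}$ in $U$. So $u$ is a bounded fine minimizer in
$U$, and $u_*$ is finely continuous in $U$ by Theorem~\ref{thm-main}. It takes only the
values $0$ and $1$, and it equals $1$ in $V_1$ and $0$ in $V_2$. This contradicts the
fine connectedness of $U$.

(b) By Theorem~\ref{thm-main} we may assume that $u=u_*$ is finely continuous. Then
$\{u=0\}$ is relatively finely closed in $U$, and it is enough to show that it is finely
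open. Let $u(z)=0$ and choose a finely open $V\Subset_p U$ containing $z$. The number $W$
in Proposition~\ref{prop-key} depends only on $V$, $z$ and $R$, and we can choose $R$ so
that $KW\le\frac14$. For $i=1,2,\ldots$\,, the function $\min\{iu,1\}$ has fine limit $0$
at $z$, and \eqref{eq-quant} with $t=\frac14$ gives
\[
 \sum_{j=0}^\infty\kappa\Bigl(\Bigl\{x\in V:u(x)>\frac1{2i}\Bigr\},\frac{r_j}2\Bigr)\le C .
\]
Letting $i\to\infty$ and using (N3), we find that $\{x\in V:u(x)>0\}$ is thin at $z$.
By (F1), $u$ vanishes in a fine neighbourhood of $z$.
\end{proof}

\section{The Dirichlet problem with finely continuous data}\label{sect-Dir}

\emph{In this section $U$ is a nonempty bounded finely open set with $\Cp(X\setm U)>0$.}

\medskip

We need a comparison principle for functions which may both have infinite energy.
A comparison principle on finely open sets is also given in~\cite{BBLPerron}. We prove
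the form that we need directly, combining cutoff functions of small energy with the
standard device of making a supersolution strict by a concave change of variable.

\begin{lem}\label{lem-cutoff}
Let $S$ be a bounded finely closed set with $\Cp(S\setm U)=0$. Then there are
$\eta_j\in\Np(X)$ such that $0\le\eta_j\le1$, $\{\eta_j>0\}\Subset_p U$,
$\eta_j\to1$ a.e.\ in $S$ and $\int_Sg_{\eta_j}^p\,d\mu\to0$.
\end{lem}

\begin{proof}
By (F2) and (N3), there is an open set $G\supset S\setm U$ with $\Cp(G)<2^{-j}$ such that
$G\cup U$ and $G\cup(X\setm S)$ are open. Then $S\setm G$ is a compact subset of $U$.
Choose a Lipschitz function $\zeta:X\to[0,1]$ with compact support in $G\cup U$ and
$\zeta=1$ on $S\setm G$. Choose also $\psi_j:X\to[0,1]$ with $\psi_j=1$ in $G$ and
$\|\psi_j\|_{\Np(X)}^p<2^{-j}$. The function $\xi=\zeta(1-\psi_j)\in\Np(X)$ vanishes
outside the compact set $\supp\zeta\setm G\subset U$. Let $\eta_j=(2\xi-1)_+$. Then
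$\min\{2\xi,1\}$ shows that $\{\eta_j>0\}\Subset_p U$. On $S$ we have
$\eta_j=(1-2\psi_j)_+$, which gives the remaining assertions.
\end{proof}

\begin{prop}\label{prop-comp}
Let $u$ be a bounded fine superminimizer and $v$ a bounded fine subminimizer in $U$. If
\[
 \finelimsup_{U\ni y\to x}(v(y)-u(y))\le0\quad\text{for q.e.\ }x\in\bdyp U,
\]
then $v^*\le u_*$ everywhere in $U$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm-main} and an affine change of the values, we may assume that $u$ and
$v$ are finely continuous and take values in $[0,1]$. Let $0<\eps<\frac14$ and
\[
 w=(v+\eps v^2-u+\eps u^2-3\eps)_+,\quad P=\{x\in U:w(x)>0\}.
\]
Since $v-u>\eps$ in $P$, the fine closure $S$ of $P$ satisfies $\Cp(S\setm U)=0$. Let
$\eta=\eta_j$ be given by Lemma~\ref{lem-cutoff}. We work in the quasiopen set
$V=\{\eta>0\}\Subset_p U$, where $u,v,w\in\Np(V)$. Put
\[
 A_1=1-2\eps u,\quad A_2=1+2\eps v,\quad g_1=A_1g_u\quad\text{and}\quad g_2=A_2g_v .
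\]
Then $\frac12\le A_i\le\frac32$ and $w'=\chi_P(A_2v'-A_1u')$ along curves. By the Leibniz
rule, Lemma~\ref{lem-var} applies to $u$ (for $i=1$) and to $-v$ (for $i=2$), with
$\phi=A_i^{p-1}w\eta^p\in\Np_0(V)$,
\[
 a=\bigl(2\eps(p-1)A_i^{p-2}w+A_i^p\chi_P\bigr)\eta^p\quad\text{and}\quad
 b=A_i^{p-1}\bigl(\chi_P\eta^pg_{3-i}+pw\eta^{p-1}g_\eta\bigr).
\]
As $2A_i^{-2}\ge\frac12$, it gives
\[
 \frac{\eps(p-1)}2\int_Vw\eta^pg_i^p\,d\mu+\int_{P}\eta^pg_i^p\,d\mu
 \le\int_{P}\eta^pg_i^{p-1}g_{3-i}\,d\mu+p\int_Vw(\eta g_i)^{p-1}g_\eta\,d\mu ,
\]
where all the integrals are finite. We add these two inequalities. Since
$g_1^{p-1}g_2+g_2^{p-1}g_1\le g_1^p+g_2^p$, the integrals over $P$ can be dropped, and
Young's inequality then yields
\[
 \int_Uw\eta_j^p(g_1^p+g_2^p)\,d\mu\le C_\eps\int_Sg_{\eta_j}^p\,d\mu\to0,
 \quad\text{as }j\to\infty .
\]
By Fatou's lemma, $g_1=g_2=0$ a.e.\ in $P$, so $g_w=0$ a.e.\ in $U$. The functions
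$w\eta_j\in\Np_0(U)$ therefore satisfy $g_{w\eta_j}\le\chi_Sg_{\eta_j}$ a.e., and they tend
to zero in $L^p(X)$ by (N4). Thus $w=0$ and $v\le u+3\eps$ a.e.\ in $U$. Letting $\eps\to0$
shows that the finely open set $\{v>u\}$ has measure zero. It is then empty, since a
finely open set has density $1$ at each of its points.
\end{proof}

For $\phi\in\Np(X)$ with $0\le\phi\le c\le1$, let $H\phi$ be the finely continuous
solution of the Dirichlet problem in $U$, extended by $\phi$ to $X\setm U$. It exists
by Theorem~\ref{thm-Sob}, and $0\le H\phi\le c$ since truncation does not increase the
energy. As $H\phi\in\Np(X)$ is finely continuous q.e.,
\begin{equation}\label{eq-Hphi}
 \finelim_{U\ni y\to x}H\phi(y)=\phi(x)\quad\text{for q.e.\ }x\in\bdyp U .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-Dir}]
Uniqueness follows from Proposition~\ref{prop-comp}.

\emph{Necessity.} Assume that \eqref{eq-bv} holds in $\bdyp U\setm Z$, where $\Cp(Z)=0$.
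Given $x\in\bdyp U\setm Z$ and $\eps>0$, choose a finely open $V\ni x$ with
$|h-f(x)|<\eps$ in $V\cap U$. Then $|f-f(x)|\le\eps$ in $(V\setm Z)\cap\bdyp U$. As
$V\setm Z$ is finely open, $f$ is finely continuous at $x$.

\emph{Existence.} We may assume that $0\le f\le1$. Suppose that $f$ is finely continuous at
$x\in\bdyp U$ and that $0<c<f(x)$. Then $x$ has a finely open neighbourhood in which
$f>c$ at all points of $\bdyp U$. By (F3), there are a smaller finely open set
$V_{x,c}\ni x$ and $\phi_{x,c}\in\Np(X)$ such that
\[
 0\le\phi_{x,c}\le c,\quad\phi_{x,c}=c\text{ in }V_{x,c}\quad\text{and}\quad
 \phi_{x,c}\le f\text{ on }\bdyp U .
\]
For each rational $c$, (F3) shows that countably many of the sets $V_{x,c}$ cover
$\{f>c\}$ up to a set of zero capacity. Taking finite maxima of the corresponding
functions and of $0$, we obtain an increasing sequence $f_k\in\Np(X)$ with
$0\le f_k\le1$, such that $f_k\le f$ on $\bdyp U$ and $f_k\to f$ q.e.\ on $\bdyp U$.
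Let $\tilde f_k$ be such a sequence for $1-f$. By \eqref{eq-Hphi} and
Proposition~\ref{prop-comp},
\[
 Hf_k\le Hf_{k+1}\le1-H\tilde f_i\quad\text{in }U\text{ for all }i\text{ and }k .
\]
By (F6) and Theorem~\ref{thm-main}, $h=(\lim_{k\to\infty}Hf_k)_*$ is finely $p$-harmonic.
It satisfies $Hf_k\le h\le1-H\tilde f_k$ in $U$. Thus $0\le h\le1$, and by \eqref{eq-Hphi},
\[
 f_k\le h_*\le h^*\le1-\tilde f_k\quad\text{q.e.\ on }\bdyp U .
\]
Letting $k\to\infty$ shows that \eqref{eq-bv} holds q.e.

\emph{Pointwise boundary values.} Let $f$ be finely continuous at $x\in\bdyp U$ and assume
that $X\setm U$ is not thin at $x$. Since we can pass to $1-f$ and $1-h$, it suffices to
prove that $h_*(x)\ge c$ whenever $0<c<f(x)$. Let $u=H\phi_{x,c}$. Then $h\ge u$ in $U$,
by Proposition~\ref{prop-comp}. Moreover, $u\in\Np(X)$, $0\le u\le c$, and $u=c$ in
$V_{x,c}\setm U$. By (F4), $u$ is a fine superminimizer in $V_{x,c}$, and so it has a fine
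limit at $x$ by Theorem~\ref{thm-main}.

This limit equals $c$. Indeed, if $\Cp(\{x\})>0$, then $u$ is finely continuous at $x$
and $u(x)=c$. If $\Cp(\{x\})=0$, then $X\setm(U\cup\{x\})$ is not thin at $x$, so
$V_{x,c}\setm U$ meets every punctured fine neighbourhood of $x$. Hence $h_*(x)\ge c$.
\end{proof}

\begin{remark}
The nonthinness in Theorem~\ref{thm-Dir} is needed. If $X\setm U$ is thin at
$x\in\bdyp U$, then $\Cp(\{x\})=0$ by the fine Kellogg property~\cite{BBLKellogg}, which
says that a set is nonthin at q.e.\ of its points. Also $U\cup\{x\}$ is finely open. Hence
$f=\chi_{\{x\}}$ is finely continuous on $\bdyp U$, while $h\equiv0$.
\end{remark}

\section{Unbounded fine minimizers}\label{sect-ex}

\emph{In this section $X$ is unweighted $\R^n$ and $1<p\le n$.}

\medskip

We show that the one-sided bounds in Theorems~\ref{thm-main} and~\ref{thm-Sob} cannot be
dropped, and that the fine limit of a nonnegative fine minimizer can be infinite.
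For $p>n$ there are no such examples, as finely open sets are then open.

\begin{thm}\label{thm-ex}
For each of the following two properties, there are a bounded finely open set $U\ni0$ and
a function $u\in\Np(\R^n)$ with that property, such that $u$ solves the Dirichlet problem
in $U$ with boundary data $u$\textup{:}
\begin{enumerate}
\item[\textup{(a)}] $u_*(0)=-\infty$ and $u^*(0)=\infty$\textup{;}
\item[\textup{(b)}] $u\ge0$ and $u_*(0)=\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\alpha_k=(-1)^k$ for (a) and $\alpha_k=1$ for (b). For $0<r<1$, put
$\Gamma(r)=r^{(p-n)/(p-1)}$ if $p<n$, and $\Gamma(r)=\log(1/r)$ if $p=n$. Recall that the
capacitary potential of $\overline{B(x,r)}$ in $B(x,R)$ equals
$(\Gamma(|y-x|)-\Gamma(R))/(\Gamma(r)-\Gamma(R))$ for $r<|y-x|<R$, and that its energy is
a constant multiple of $(\Gamma(r)-\Gamma(R))^{1-p}$. Set
\[
 c=\tfrac12\,8^{(p-n)/(p-1)},\quad M_0=0\quad\text{and}\quad M_k=2^k(M_{k-1}+k+2)/c .
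\]

We shall choose disjoint closed balls $E_k\subset\Omega\setm\{0\}$, where $\Omega=B(0,1)$.
Given $E_1,\ldots,E_k$, let $u_k$ minimize $\int|\nabla v|^p\,dx$ in the closed convex set
\[
 \mathcal K_k=\{v\in\Np_0(\Omega):v=\alpha_iM_i\text{ q.e.\ in }E_i\text{ for }1\le i\le k\},
\]
so that $u_0=0$. By truncation, $-M_{k-1}\le\alpha_ku_k\le M_k$, and in case (b), $u_k\ge0$.

Assume that $E_1,\ldots,E_{k-1}$ have been chosen, and fix $R<\frac12$ so that $B(0,2R)$
meets none of them. For $0<\rho_k<R/4$, let
\[
 E_k=\overline{B(x_k,r_k)},\quad\text{where }|x_k|=\rho_k\text{ and }
 \Gamma(r_k)=2^k\Gamma(\rho_k/4).
\]
Then $r_k<\rho_k/4$. Let $\phi$ be the capacitary potential of $E_k$ in $B(x_k,R)$,
extended by zero, and let $w=(M_k+M_{k-1})\phi-M_{k-1}$. If $\rho_k$ is small, then
\[
 \phi\ge\frac{\Gamma(2\rho_k)-\Gamma(R)}{2^k\Gamma(\rho_k/4)}\ge c2^{-k}
 \quad\text{in }B(0,\rho_k).
\]
The comparison principle for $p$-harmonic functions in $B(x_k,R)\setm E_k$ gives
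$\alpha_ku_k\ge w$, and hence
\begin{equation}\label{eq-large}
 \alpha_ku_k\ge k+2\quad\text{a.e.\ in }B(0,\rho_k).
\end{equation}
Furthermore, $\alpha_k\max\{\alpha_ku_{k-1},w\}\in\mathcal K_k$, so
\[
 \int|\nabla u_k|^p\,dx\le\int|\nabla u_{k-1}|^p\,dx+(2M_k)^p\int|\nabla\phi|^p\,dx ,
\]
and the last term tends to zero as $\rho_k\to0$. Since $u_k\in\mathcal K_{k-1}$, the
uniform convexity of $L^p$ implies that $u_k\to u_{k-1}$ in $\Np(\R^n)$ as $\rho_k\to0$.
We fix $\rho_k$ so small that \eqref{eq-large} holds and
\[
 \|u_k-u_{k-1}\|_{\Np(\R^n)}\le2^{-k},\qquad
 \fint_{B(0,\rho_i)}|u_k-u_{k-1}|\,dx\le2^{-k}\quad\text{for }i<k .
\]

Let $u=\lim_{k\to\infty}u_k$ in $\Np(\R^n)$, $E=\bigcup_{k=1}^\infty E_k$ and
$U=\Omega\setm E$. As $\rho_k\to0$, the set $U\setm\{0\}$ is open. To see that $U$ is finely
open, take $z=0$. If $E_k\cap B_s\ne\varnothing$, then $s>\frac34\rho_k$ and
$B(x_k,\rho_k/4)\subset B_{2s}$, so that
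$\cp(E_k\cap B_s,B_{2s})\le C(2^k\Gamma(\rho_k/4))^{1-p}$. Therefore
\[
 \int_0^1\kappa(E_k,s)\,\frac{ds}s
 \le\frac{C2^{-k}}{\Gamma(\rho_k/4)}\int_{\rho_k/4}^1s^{(p-n)/(p-1)}\,\frac{ds}s
 \le C2^{-k}.
\]
By the subadditivity of the capacity, $\kappa(E,s)^{p-1}\le\sum_k\kappa(E_k,s)^{p-1}$.
Using the subadditivity of $t\mapsto t^{1/(p-1)}$ if $p\ge2$, and Minkowski's inequality if
$p<2$, we conclude that $E$ is thin at $0$.

If $v\in\Np_0(U)$, then $u_k+v\in\mathcal K_k$ for all $k$. In the limit,
$\int|\nabla u|^p\,dx\le\int|\nabla(u+v)|^p\,dx$, so $u$ solves the Dirichlet problem in $U$.

Finally, $\fint_{B(0,\rho_k)}|u-u_k|\,dx\le1$, and \eqref{eq-large} shows that
$\alpha_ku\ge k$ on at least half of $B(0,\rho_k)$. Thin sets have density zero, so no set
$\{u>t\}$ is thin at $0$, i.e.\ $u^*(0)=\infty$. In case (a) we similarly get
$u_*(0)=-\infty$. In case (b) we may take $u\ge0$ everywhere, and Theorem~\ref{thm-main}
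gives $u_*(0)=u^*(0)=\infty$.
\end{proof}

\end{document}
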